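\documentclass[reqno, 11pt]{amsart}
\usepackage{amssymb}
\usepackage{esint}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sC}{\mathsf{C}}

\begin{document}
\title[$L_p$ estimate for the conormal problem]
{A short proof of the $L_p$ estimate for the conormal problem of higher-order parabolic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35K52, 35R05, 35B45}
\keywords{higher-order systems, conormal derivative problem, $L_p$ estimates}

\begin{abstract}
We give a short proof of the theorem of Dong and Zhang on $L_p$ estimates and solvability for higher-order parabolic systems in divergence form with the conormal derivative boundary condition. The leading coefficients are measurable in $t$ and have small mean oscillation in $x$. The boundary estimate comes from an energy inequality for an eigenfunction expansion in the normal variable. A single level set argument, carried out in the original domain, then gives the theorem. No $L_p$ or H\"older theory for any other parabolic problem is used.
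\end{abstract}

\maketitle

\setcounter{tocdepth}{1} \tableofcontents

\section{Introduction}

The purpose of this paper is to prove, by energy estimates and a covering argument, the $L_p$ theorem of Dong and Zhang \cite[Theorem 2.2]{DZ} for the conormal problem of higher-order parabolic systems.

The $L_p$ theory of equations with VMO coefficients goes back to Chiarenza, Frasca, and Longo \cite{CFL}. Krylov \cite{Kry} showed that for second-order parabolic equations no regularity in $t$ is needed. Dong and Kim \cite{DK1} extended this to higher-order systems, in the whole space and with the Dirichlet boundary condition. To describe the conormal problem, let
\[
\cL u=\sum_{|\alpha|,|\beta|\le m}D^\alpha(A^{\alpha\beta}D^\beta u),
\]
where $u$ takes values in $\bR^n$ and the $A^{\alpha\beta}(t,x)$ are $n\times n$ matrices. For a domain $\Omega\subset\bR^d$, consider
\begin{equation}\label{system}
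u_t+(-1)^m\cL u+\lambda u=\sum_{|\alpha|\le m}D^\alpha f_\alpha
\quad\text{in}\quad\Omega_T:=(-\infty,T)\times\Omega .
\end{equation}
The conormal derivative boundary condition means that
\begin{multline}\label{weak}
\int_{\Omega_T}\Big(-u\cdot\phi_t+\sum_{|\alpha|,|\beta|\le m}(-1)^{m+|\alpha|}A^{\alpha\beta}D^\beta u\cdot D^\alpha\phi+\lambda u\cdot\phi\Big)\\
=\sum_{|\alpha|\le m}(-1)^{|\alpha|}\int_{\Omega_T}f_\alpha\cdot D^\alpha\phi
\end{multline}
for all $\phi\in C_0^\infty((-\infty,T)\times\bR^d)$. The theorem says that, for large $\lambda$, this problem is uniquely solvable, and $u,Du,\dots,D^mu$ are controlled in $L_p$ by the $f_\alpha$.

The difficulty lies in the normal derivative $D_d^mu$. Even in a half space, with coefficients depending only on $t$, the system cannot be differentiated in $t$, and $D_d^mu$ need not be continuous at the boundary. The proof in \cite{DZ} starts from a boundary H\"older estimate for the Dirichlet problem, taken from \cite{DK1}, and derives an $L_p$ estimate of $D_d^mu$ for a special system. An anisotropic scaling, a bootstrap, and Agmon's method of adding a variable then give a mean oscillation estimate for the other derivatives. The two groups of derivatives are perturbed separately. In all, the Fefferman--Stein theorem is applied three times, and the interior $L_p$ theory of \cite{DK1} is needed to pass to domains.

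Our proof has two steps. In the first, the coefficients depend only on $t$, the boundary is flat, and we show that solutions of the homogeneous system have $D^mu\in L_q$ locally for every $q<\infty$. We fix the tangential variables $x'$ and regard the system as a problem on an interval in $x_d$. Its principal part is a matrix $a(t)$ times a \emph{scalar} self-adjoint operator, so the eigenfunctions of that operator decouple it, however rough $a(t)$ is. Every other term has a normal derivative to spare, and therefore sees at most $m-1$ derivatives of the test function. An energy inequality on each dyadic block of eigenfunctions then raises the exponent of integrability by a fixed factor. This is the new ingredient (Lemmas \ref{lem1d} and \ref{lemboot}). It treats all derivatives together, at interior and boundary points alike.

The second step is one level set argument for the $L_2$ solution in $\bR\times\Omega$. After scaling to $\lambda=1$, the oscillation of the coefficients, the lower-order terms, and the bending of the boundary form a single small error. No partition of unity and no method of continuity are needed. Apart from standard facts on Sobolev spaces and measure theory, we quote only the spectral theorem for compact operators and Lions' $L_2$ existence theorem.

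Several ideas come from earlier work. Differentiating in $x'$, isolating the coefficient of the purely normal term, and raising the exponent in finitely many steps are all in \cite{DZ}. There the local $L_q$ bound appears, in the proof of Lemma 5.4, as a consequence of the $L_p$ estimate for the special system. Energy estimates on dyadic frequency blocks are standard for the heat equation; see \cite{BCD}. Gallarati and Veraar \cite{GV} used commutation with a fixed operator to handle coefficients measurable in $t$. The level set method is due to Caffarelli and Peral \cite{CP}. We use it with a finite exponent $q$, as in Shen \cite{Sh}, and in the stopping time form of Acerbi and Mingione \cite{AM}. The choice of a thin shell with little energy in Lemma \ref{lemcomp} is De Giorgi's slicing device.

For second-order conormal problems, see Byun and Wang \cite{BW}, Dong and Kim \cite{DK2}, and the recent papers of Dong, Jung, and Kim \cite{DJK} and Fang and Phan \cite{FP}. In \cite{DK2,DJK} the flat case rests on the whole space theory for coefficients that are also discontinuous in one spatial variable. The reflection that leads there is not available for $m\ge2$. Higher-order elliptic conormal problems are treated in \cite{DK3}, and general boundary conditions, with coefficients that are VMO in $t$ as well, in \cite{DG}. For $m\ge 2$ we know of no earlier proof of the theorem other than that of \cite{DZ}. The Schauder estimates in the second part of \cite{DZ} are separate results and are not considered here.

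Section \ref{secmain} contains the notation and the statement. In Section \ref{secaux} we normalize the problem and prove the $L_2$ estimates that we need. Section \ref{sec1d} treats systems in one space variable, and Section \ref{secloc} gives the local estimates. The proof is completed in Section \ref{secproof}.

\section{Main result}\label{secmain}

We write $x=(x',x_d)\in\bR^d$ and $X=(t,x)$. Let $B_r(x)$ be the Euclidean ball, and let
\[
Q_r(X)=(t-r^{2m},t+r^{2m})\times B_r(x).
\]
These cylinders are the balls of a metric on $\bR^{d+1}$. A superscript $+$ denotes intersection with $\{x_d>0\}$, $(g)_E$ is the average of $g$ over $E$, and $1_E$ is the indicator function of $E$. We collect the spatial derivatives of $u$ in one vector
\[
Ju=(D^\alpha u)_{|\alpha|\le m}.
\]
The space $\cH_p^m(\Omega_T)$ consists of all $u$ such that $Ju\in L_p(\Omega_T)$ and $u_t=\sum_{|\alpha|\le m}D^\alpha g_\alpha$ for some $g_\alpha\in L_p(\Omega_T)$. For a solution of \eqref{system} with $f_\alpha\in L_p$ the second condition follows from the first, so only $Ju$ has to be estimated.

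The coefficients are measurable on $\Omega_\infty=\bR\times\Omega$ and satisfy
\begin{equation}\label{ell}
|A^{\alpha\beta}|\le K,\qquad
\sum_{|\alpha|=|\beta|=m}A^{\alpha\beta}\xi_\beta\cdot\xi_\alpha\ge\delta\sum_{|\alpha|=m}|\xi_\alpha|^2
\end{equation}
for all $\xi_\alpha\in\bR^n$, where $\delta>0$. No symmetry is assumed.

\begin{assumption}[$\rho$]\label{asscoef}
There is $R_0\in(0,1]$ such that, for $|\alpha|=|\beta|=m$, $(t,x)\in\Omega_\infty$, and $r\le R_0$,
\begin{equation}\label{osc}
\fint_{t-r^{2m}}^{t}\fint_{\Omega\cap B_r(x)}\big|A^{\alpha\beta}(s,y)-(A^{\alpha\beta}(s,\cdot))_{\Omega\cap B_r(x)}\big|\,dy\,ds\le\rho .
\end{equation}
\end{assumption}

\begin{assumption}[$\rho$]\label{assdom}
There is $R_1\in(0,1]$ such that for each $x_0\in\partial\Omega$, in suitable orthonormal coordinates,
\[
\Omega\cap B_{R_1}(x_0)=\{x_d>\gamma(x')\}\cap B_{R_1}(x_0),
\]
where $\gamma\in C^{m-1,1}(\bR^{d-1})$ and $|D^k\gamma|\le\rho R_1^{1-k}$ for $1\le k\le m$.
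\end{assumption}

The half space satisfies Assumption \ref{assdom} for every $\rho$, with $R_1=1$. If $m\ge2$, every $C^{m-1,1}$ domain (bounded, or with uniform charts) satisfies it for every $\rho$, with $R_1$ small. Indeed, choose the coordinates so that $x_0=0$, $\gamma(0)=0$, and $D\gamma(0)=0$, and multiply $\gamma$ by a cutoff function at scale $R_1$. Then $|D^k\gamma|\le N(m,\Omega)R_1^{2-k}$. If $m=1$, the assumption admits $C^1$ domains and Lipschitz domains with a small constant.

\begin{theorem}\label{thm}
Let $p\in(1,\infty)$ and $T\in(-\infty,\infty]$. There are constants $\rho\in(0,1)$ and $N$, depending only on $d,n,m,\delta,K$, and $p$, with the following property. Suppose that Assumptions \ref{asscoef} $(\rho)$ and \ref{assdom} $(\rho)$ hold and that
\[
\lambda\ge\lambda_0:=\max\{K/\rho,\ 1/R_0,\ 2/R_1\}^{2m}.
\]
Then for any $f_\alpha\in L_p(\Omega_T)$ the system \eqref{system} with the conormal derivative boundary condition has exactly one solution $u\in\cH_p^m(\Omega_T)$, and
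\begin{equation}\label{est}
\sum_{k=0}^m\lambda^{1-\frac k{2m}}\|D^ku\|_{L_p(\Omega_T)}\le N\sum_{|\alpha|\le m}\lambda^{\frac{|\alpha|}{2m}}\|f_\alpha\|_{L_p(\Omega_T)}.
\end{equation}
\end{theorem}

\begin{remark}
This is \cite[Theorem 2.2]{DZ}, with $N$ now independent of $\Omega$. We have made explicit two points that the wording there leaves out. The statement would be false without either of them.

(i) For $m=1$, the condition $\partial\Omega\in C^{0,1}$ must include smallness of the Lipschitz constant. In polar coordinates, let $\Omega=\{0<r<1,\ 0<\vartheta<3\pi/2\}$ and $u=\eta(t)\chi(r)r^{2/3}\cos(2\vartheta/3)$, where $\eta,\chi\in C_0^\infty(-1,1)$ equal $1$ near $0$. Then $u$ satisfies the Neumann condition and $u_t-\Delta u+\lambda u\in L_6(\Omega_\infty)$, but $Du\notin L_6$. If $\tilde u\in\cH^1_6(\Omega_\infty)$ solved the same problem, then $\|(u-\tilde u)(t)\|_{L_2(\Omega)}$ would be nonincreasing and in $L_6(\bR)$, hence zero. So there is no solution in $\cH_6^1(\Omega_\infty)$.

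(ii) One may always decrease $R_0$ so that $R_0\le R_1$, and then $\lambda_0$ can be taken to depend only on the parameters listed in \cite{DZ}. However, the scale of $\Omega$ has to enter $\lambda_0$ in some way. Let $m\ge2$ and $\Omega=B_\varepsilon(0)$. Testing with $x_1$ shows that the form $\int_\Omega(|D^m\psi|^2-|D\psi|^2)$ has an eigenfunction $\psi$ with eigenvalue $-\mu\le-\varepsilon^{-2}$. For $\lambda<\mu$ and $T<\infty$, the function $e^{(\mu-\lambda)t}\psi$ is a nonzero solution of the homogeneous problem in $\cH^m_2(\Omega_T)$.
\end{remark}

From now on, $N$ denotes constants that depend only on $d,n,m,\delta,K$, and the exponents of integrability involved. Any further dependence is shown by a subscript. In particular, $N$ never depends on $\rho$ or $\Omega$.

\section{Some auxiliary estimates}\label{secaux}

\subsection{Normalization and global $L_2$ estimates}
Replace $u$ by $u(\lambda^{-1}t,\lambda^{-\frac1{2m}}x)$. This multiplies $A^{\alpha\beta}$ by $\lambda^{\frac{|\alpha|+|\beta|}{2m}-1}$ and $f_\alpha$ by $\lambda^{\frac{|\alpha|}{2m}-1}$, and it reduces \eqref{system} and \eqref{est} to the case $\lambda=1$. Since $\lambda\ge\lambda_0$, the rescaled problem has the following properties, which we assume for the rest of the paper.
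\begin{itemize}
\item[(H1)] $|A^{\alpha\beta}|\le\rho$ whenever $|\alpha|+|\beta|<2m$.
\item[(H2)] The inequality \eqref{osc} holds for all $r\le1$.
\item[(H3)] For every $x_0\in\Omega$, in suitable orthonormal coordinates, $\Omega$ coincides in $B_1(x_0)$ with $\{x_d>\gamma(x')\}$, where $|D^k\gamma|\le\rho$ for $1\le k\le m$.
\end{itemize}
In (H3) we take $\gamma$ constant if $B_1(x_0)\subset\Omega$. An orthogonal change of coordinates acts on each $D^ku$ by a constant matrix which, together with its inverse, is bounded in terms of $d$ and $m$. It therefore changes $|Ju|$, the size of the data, $\delta$, $K$, and $\rho$ only by harmless factors.

The identity \eqref{weak} now reads
\[
\int_{\Omega_T}(-u\cdot\phi_t+\sA Ju\cdot J\phi)=\int_{\Omega_T}f\cdot J\phi .
\]
Here $f=((-1)^{|\alpha|}f_\alpha)_{|\alpha|\le m}$, and the matrix $\sA$ has blocks $(-1)^{m+|\alpha|}A^{\alpha\beta}$, with the identity added to the block $\alpha=\beta=0$. We abbreviate this identity, which includes the boundary condition, as
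\begin{equation}\label{eq}
u_t+J^*(\sA Ju)=J^*f .
\end{equation}
The estimate to be proved is $\|Ju\|_{L_p(\Omega_T)}\le N\|f\|_{L_p(\Omega_T)}$.

By \eqref{ell} and (H1), the matrix $\sB=\sA$ satisfies the pointwise bounds
\begin{equation}\label{adm}
|\sB|\le N,\qquad
\sB\xi\cdot\xi\ge N^{-1}\Big(|\xi_0|^2+\sum_{|\alpha|=m}|\xi_\alpha|^2\Big)-N\rho|\xi|^2
\end{equation}
for all $\xi=(\xi_\alpha)_{|\alpha|\le m}$. We always take $\rho$ small enough for the following classical lemma to hold.

\begin{lemma}\label{lemL2}
Let $\sB$ be measurable and satisfy \eqref{adm}, and let $\rho$ be sufficiently small. For every $f\in L_2(\Omega_\infty)$ there is a unique $u\in\cH_2^m(\Omega_\infty)$ with $u_t+J^*(\sB Ju)=J^*f$. Moreover,
\[
\|Ju\|_{L_2(\Omega_T)}\le N\|f\|_{L_2(\Omega_T)}\quad\text{for all }T\le\infty .
\]
\end{lemma}

\begin{proof}
By (H3), $\Omega$ satisfies the cone condition with a fixed cone. Hence $\|J\phi\|_{L_2(\Omega)}\le N\|D^m\phi\|_{L_2(\Omega)}+N\|\phi\|_{L_2(\Omega)}$; see \cite[Theorem 5.2]{AF}. For small $\rho$ it follows that
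\[
\int_\Omega\sB J\phi\cdot J\phi\,dx\ge N^{-1}\|J\phi\|_{L_2(\Omega)}^2,\qquad\phi\in W_2^m(\Omega).
\]
A solution has $u_t\in L_2(\bR;W_2^m(\Omega)^*)$, so it satisfies the energy identity
\[
\frac12\frac d{dt}\int_\Omega|u|^2\,dx+\int_\Omega\sB Ju\cdot Ju\,dx=\int_\Omega f\cdot Ju\,dx .
\]
Integration over $(-\infty,T)$ gives the estimate and uniqueness. Lions' theorem \cite[Chapter 3]{LM} states that, for a bounded, measurable, and coercive family of forms on a Hilbert space $V$ densely embedded in $L_2$, the Cauchy problem with right-hand side in $L_2(V^*)$ has a solution in $L_2(V)$. With $V=W_2^m(\Omega)$, it gives existence when $f$ vanishes for large negative $t$. Such $f$ are dense.
\end{proof}

For $f\in L_2(\Omega_\infty)$, we call the solution of \eqref{eq} given by Lemma \ref{lemL2} the \emph{$L_2$ solution}. We set
\[
U=|Ju|,\qquad F=|f|,
\]
and extend both functions by zero to $\bR^{d+1}$. On large cylinders $U$ is controlled by $F$ alone.

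\begin{lemma}\label{lemlarge}
Let $u$ be the $L_2$ solution, $X\in\bR^{d+1}$, and $r\ge1/3$. If $(F^2)_{Q_R(X)}\le s^2$ for all $R\ge r$, then $(U^2)_{Q_r(X)}\le Ns^2$.
\end{lemma}

\begin{proof}
Put $\Psi(R)=(U^2)_{Q_R(X)}$. For $R\ge\max\{r,1\}$, take a cutoff function $\zeta\in C_0^\infty(Q_{2R}(X))$ with $\zeta=1$ on $Q_R(X)$ and $|\zeta_t|+|D^k\zeta|\le N/R$ for $1\le k\le m$. By the Leibniz rule, $\zeta u$ solves \eqref{eq} with $f$ replaced by a function bounded by $N(F+U/R)1_{Q_{2R}(X)}$. Lemma \ref{lemL2} gives
\[
\Psi(R)\le N_1s^2+N_1R^{-2}\Psi(2R),\qquad N_1\ge1 .
\]
Let $R_*=\max\{r,\sqrt{2N_1}\}$. The supremum of $\Psi$ over $[R_*,\infty)$ is finite because $U\in L_2$, so it is at most $2N_1s^2$. Finally, $\Psi(r)\le N\Psi(R_*)$ since $R_*\le Nr$.
\end{proof}

\subsection{Systems with coefficients depending only on $t$}
Let
\[
\cL_0v=\sum_{|\alpha|=|\beta|=m}D^\alpha(A^{\alpha\beta}(t)D^\beta v),
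\]
with coefficients satisfying \eqref{ell}. Fix any $X_0=(t_0,x_0)$ with $x_{0d}>0$, and write $Q_R=Q_R(X_0)$ and $B_R=B_R(x_0)$. We say that $v$ solves
\begin{equation}\label{simple}
v_t+(-1)^m\cL_0v+\lambda v=0
\end{equation}
in $Q_R^+$ if $Jv\in L_2(Q_R^+)$ and the weak formulation, with integrals over $Q_R^+$, holds for all test functions in $C_0^\infty(Q_R)$. The cylinder need not meet $\{x_d=0\}$, so the interior case is included. No constant below depends on $X_0$. The next lemma is standard; compare \cite[Section 3]{DZ}.

\begin{lemma}\label{lemlocal}
Let $v$ solve \eqref{simple} with $\lambda=0$ in $Q_1^+$.
\begin{itemize}
\item[(i)] For $\theta<1$ and $j\ge0$, the derivatives $D_{x'}^jv$ solve the same system in $Q_\theta^+$, and $\|D_{x'}^jJv\|_{L_2(Q_\theta^+)}\le N_{j,\theta}\|Jv\|_{L_2(Q_1^+)}$.
\item[(ii)] There is a polynomial $P(x)$ of degree less than $m$ such that
\[
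\|J(v-P)\|_{L_2(Q_1^+)}\le N\|D^mv\|_{L_2(Q_1^+)}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $0\le\zeta\in C_0^\infty(Q_1)$, and let $z$ be a difference quotient of $v$ in $x'$ with a small step. It solves the same system near the support of $\zeta$. We test with $\zeta^{2m}z$, which is justified by mollifying in $t$. Since $|D^k(\zeta^{2m})|\le N_\zeta\zeta^m$ for $k\le m$, \eqref{ell} and Young's inequality give
\[
\int_{Q_1^+}\zeta^{2m}|D^mz|^2\le N_\zeta\sum_{k<m}\int_{Q_1^+\cap\operatorname{supp}\zeta}|D^kz|^2\le N_\zeta\int_{Q_1^+}|Jv|^2 .
\]
This proves the case $j=1$. The general case follows by repeating the argument on smaller cylinders.

(ii) Let $\eta\ge0$ be a translate of a fixed bump function, supported in a ball of radius $1/2$ inside $B_1^+$. Let $\{\pi_i\}$ be a basis of the $\bR^n$-valued polynomials of degree less than $m$, orthonormal in $L_2(\eta\,dx)$. Set
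\[
c_i(t)=\int v(t,x)\cdot\pi_i\,\eta\,dx,\qquad \Pi(t)=\sum_ic_i(t)\pi_i .
\]
The map $v(t)\mapsto\Pi(t)$ is a bounded projection onto these polynomials. Hence the Poincar\'e inequality on the convex set $B_1^+$ gives
\[
\|J(v(t)-\Pi(t))\|_{L_2(B_1^+)}\le N\|D^mv(t)\|_{L_2(B_1^+)}.
\]
Testing the system with $\eta\pi_i$ gives $|c_i'(t)|\le N\|D^mv(t)\|_{L_2(B_1^+)}$. Thus $P=\Pi(t_0)$ has the required property.
\end{proof}

\section{$L_q$ estimate for systems in one space variable}\label{sec1d}

In this section $I$ is an interval with $1\le|I|\le2$. We denote by $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ the inner product and the norm of $L_2(I)$.

\begin{lemma}\label{lem1d}
Let $2\le\nu\le q<(1+\frac1{2m})\nu$ and $0\le g\in L_\nu(\bR)$. Let $a(t)$ be a bounded measurable $n\times n$ matrix with $a\xi\cdot\xi\ge\delta|\xi|^2$, and let $w\in L_2(\bR;W_2^m(I))$ vanish for large $|t|$. Suppose that, for every $\phi\in W_2^m(I)$, the function $\langle w(t),\phi\rangle$ is absolutely continuous and
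\begin{equation}\label{hyp1d}
\Big|\frac d{dt}\langle w,\phi\rangle+\langle aD^mw,D^m\phi\rangle+\langle aw,\phi\rangle\Big|\le g(t)\,\|\phi\|_{W_\infty^{m-1}(I)}
\end{equation}
for a.e. $t$. Then
\[
\|w\|_{L_q(\bR;W_q^m(I))}\le N\|g\|_{L_\nu(\bR)}.
\]
\end{lemma}

\begin{proof}
Since $W_2^m(I)$ is compactly embedded in $L_2(I)$, there are \emph{scalar} functions $e_j$, forming an orthonormal basis of $L_2(I)$, and numbers $1\le\mu_j\to\infty$ such that
\begin{equation}\label{eig}
\langle D^me_j,D^m\psi\rangle+\langle e_j,\psi\rangle=\mu_j\langle e_j,\psi\rangle\quad\text{for all }\psi\in W_2^m(I).
\end{equation}
In particular, $(-1)^mD^{2m}e_j=(\mu_j-1)e_j$. For $\tau=1,2,4,8,\dots$, let $E_\tau$ be the space of sums $\sum c_je_j$ with $c_j\in\bR^n$, taken over those $j$ for which $\tau^{2m}\le\mu_j<(2\tau)^{2m}$. For $\phi\in E_\tau$ we have $\|D^{2m}\phi\|\le(2\tau)^{2m}\|\phi\|$. The Gagliardo--Nirenberg inequality \cite{Nir}
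\[
\|D^k\phi\|_{L_s(I)}\le N\big(\|D^{2m}\phi\|+\|\phi\|\big)^{\sigma}\|\phi\|^{1-\sigma},\qquad\sigma=\tfrac1{2m}\big(k+\tfrac12-\tfrac1s\big),
\]
where $0\le k\le m$ and $2\le s\le\infty$, therefore gives
\begin{equation}\label{bern}
\|\phi\|_{W_\infty^{m-1}(I)}\le N\tau^{m-\frac12}\|\phi\|,\qquad
\|\phi\|_{W_q^m(I)}\le N\tau^{m+\frac12-\frac1q}\|\phi\| .
\end{equation}

Let $w_\tau(t)=\sum c_j(t)e_j$ be the orthogonal projection of $w(t)$ onto $E_\tau$, and let $y(t)=\|w_\tau(t)\|$. As $E_\tau$ is finite dimensional, \eqref{hyp1d} holds for all $\phi\in E_\tau$ outside a single null set of times. We may thus take $\phi=w_\tau(t)$. Because $a$ does not depend on $x$, \eqref{eig} gives
\[
\langle aD^mw,D^mw_\tau\rangle+\langle aw,w_\tau\rangle=\sum\mu_j\,ac_j\cdot c_j\ge\delta\tau^{2m}y^2 .
\]
By \eqref{hyp1d} and the first inequality in \eqref{bern},
\[
y'+\delta\tau^{2m}y\le N\tau^{m-\frac12}g\quad\text{a.e.}
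\]
Here we divided by $y$; on the set $\{y=0\}$ we have $y'=0$ a.e. Hence
\[
y(t)\le N\tau^{m-\frac12}\int_{-\infty}^te^{-\delta\tau^{2m}(t-s)}g(s)\,ds ,
\]
and Young's convolution inequality yields
\[
\|y\|_{L_q(\bR)}\le N\tau^{m-\frac12-2m(1+\frac1q-\frac1\nu)}\|g\|_{L_\nu(\bR)} .
\]
By the second inequality in \eqref{bern},
\[
\|w_\tau\|_{L_q(\bR;W_q^m(I))}\le N\tau^{\frac{2m}\nu-\frac{2m+1}q}\|g\|_{L_\nu(\bR)} .
\]
The exponent of $\tau$ is negative by the assumption on $q$. Summing over $\tau$ proves the lemma.
\end{proof}

\section{Local estimates for $Ju$}\label{secloc}

We first apply Lemma \ref{lem1d} to \eqref{simple}, with $x'$ as a parameter.

\begin{lemma}\label{lemboot}
Let $v$ solve \eqref{simple} with $\lambda=0$ in $Q_1^+$. Then, for every $q\in[2,\infty)$,
\[
\|Jv\|_{L_q(Q_{1/2}^+)}\le N\|Jv\|_{L_2(Q_1^+)} .
\]
\end{lemma}

\begin{proof}
Let $I=\{x_d>0:|x_d-x_{0d}|<1\}$. Consider, for $\nu\ge2$, the statement that for all $j\ge0$ and $\theta<1$,
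\begin{equation}\label{claim}
\sup_{x'}\big\|(1_{Q_\theta^+}D_{x'}^jJv)(\cdot,x',\cdot)\big\|_{L_\nu(\bR\times I)}\le N_{j,\theta}\|Jv\|_{L_2(Q_1^+)} .
\end{equation}
By Lemma \ref{lemlocal}(i) and the Sobolev embedding theorem in $x'$, for $\zeta\in C_0^\infty(Q_1)$ the product $\zeta v$ is a smooth function of $x'$ with values in $L_2(\bR;W_2^m(I))$, and \eqref{claim} holds for $\nu=2$. It suffices to show that \eqref{claim} for $\nu$ implies \eqref{claim} for $\nu_1=(1+\frac1{4m})\nu$, since finitely many such steps take us beyond $q$.

Let $z$ be $v$ or one of its derivatives in $x'$, of any order. In the weak formulation for $z$, move all $x'$-derivatives from the test function onto $z$. The resulting identity contains no $x'$-derivative of the test function, so it holds for each $x'$ separately. That is, writing $\alpha=(\alpha',\alpha_d)$, we have
\[
\int_{\bR\times I}\Big(-z\cdot\psi_t+\sum_{|\alpha|=|\beta|=m}(-1)^{|\alpha'|}A^{\alpha\beta}D_{x'}^{\alpha'+\beta'}D_d^{\beta_d}z\cdot D_d^{\alpha_d}\psi\Big)\,dx_d\,dt=0
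\]
for all $x'$ and all $\psi\in C_0^\infty(Q_1)$.

Fix $x'$, numbers $\theta<\theta'<1$, and $\zeta\in C_0^\infty(Q_{\theta'})$ with $\zeta=1$ on $Q_\theta$. Set $w=\zeta z$ and $a=A^{\hat\alpha\hat\alpha}$, where $\hat\alpha=(0,\dots,0,m)$. Then $a\xi\cdot\xi\ge\delta|\xi|^2$ by \eqref{ell}. Take $\psi=\eta(t)\zeta\phi(x_d)$ with arbitrary $\eta\in C_0^\infty(\bR)$, first for smooth $\phi$ and then, by density, for $\phi\in W_2^m(I)$. The Leibniz rule shows that
\[
\frac d{dt}\langle w,\phi\rangle+\langle aD_d^mw,D_d^m\phi\rangle+\langle aw,\phi\rangle
\]
is a finite sum of terms $\langle G,D_d^l\phi\rangle$ with
\[
G=b(t)\,\tilde\zeta\,D_{x'}^iD_d^kz,\qquad i\le2m,\quad k,l\le m,\quad k+l<2m .
\]
Here $|b|\le N$, and $\tilde\zeta$ is $\zeta$ or one of its derivatives. Indeed, the only term with $k=l=m$ is $\langle a\zeta D_d^mz,D_d^m\phi\rangle$, and it cancels.

If $l<m$, then $|\langle G,D_d^l\phi\rangle|\le\|G\|_{L_1(I)}\|\phi\|_{W_\infty^{m-1}(I)}$. If $l=m$, then $k<m$, so we can integrate by parts once:
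\begin{align*}
|\langle G,D_d^m\phi\rangle|&=\Big|\big[G\cdot D_d^{m-1}\phi\big]_{\partial I}-\langle D_dG,D_d^{m-1}\phi\rangle\Big|\\
&\le N\|G\|_{W_1^1(I)}\|\phi\|_{W_\infty^{m-1}(I)} .
\end{align*}
In both cases at most $m$ normal derivatives fall on $z$. Thus \eqref{hyp1d} holds with
\[
g(t)=N_\zeta\sum_{i\le2m}\int_I1_{Q_{\theta'}^+}|D_{x'}^iJz|\,dx_d .
\]
By \eqref{claim}, $\|g\|_{L_\nu(\bR)}$ is bounded by a multiple of $\|Jv\|_{L_2(Q_1^+)}$, uniformly in $x'$. By Lemma \ref{lem1d}, so is the norm of $D_d^k(\zeta z)$ in $L_{\nu_1}(\bR\times I)$ for $k\le m$. Every component of $D_{x'}^jJv$ has the form $D_d^kz$ with $k\le m$, so \eqref{claim} holds for $\nu_1$.
\end{proof}

Next we restore the zeroth-order term and pass to smaller cylinders.

\begin{proposition}\label{proprh}
Let $0<R\le1$ and $q\in[2,\infty)$. If $v$ solves \eqref{simple} with $\lambda=1$ in $Q_R^+$, then
\[
(|Jv|^q)_{Q_{R/2}^+}^{1/q}\le N(|Jv|^2)_{Q_R^+}^{1/2}.
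\]
\end{proposition}

\begin{proof}
Since $|t-t_0|\le1$ in $Q_R$, we may replace $v$ by $e^{t-t_0}v$ and assume that $\lambda=0$. Polynomials in $x$ of degree less than $m$ are then solutions. We rescale to the unit cylinder, subtract the polynomial of Lemma \ref{lemlocal}(ii), apply Lemma \ref{lemboot}, and scale back. This gives a polynomial $P$ of degree less than $m$ such that
\[
\sum_{k=0}^mR^{k-m}(|D^k(v-P)|^q)_{Q_{R/2}^+}^{1/q}\le N(|D^mv|^2)_{Q_R^+}^{1/2}.
\]
As $R^{k-m}\ge1$, this is the desired bound for $J(v-P)$. The $L_q$ and $L_2$ averages of such polynomials over $Q_{R/2}^+$ are comparable. Writing $JP=Jv-J(v-P)$, we obtain
\[
(|JP|^q)_{Q_{R/2}^+}^{1/q}\le N(|JP|^2)_{Q_{R/2}^+}^{1/2}\le N(|Jv|^2)_{Q_R^+}^{1/2}.\qedhere
\]
\end{proof}

We return to \eqref{eq} and freeze the coefficients. The thin shell in the following proof lets us work with a solution that is only known to be in $\cH_2^m$.

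\begin{lemma}\label{lemcomp}
Let $q\in(2,\infty)$ and $\varepsilon\in(0,1)$, and let $\rho$ be sufficiently small in terms of $d,n,m,\delta,K,q$, and $\varepsilon$. Let $u$ be the $L_2$ solution of \eqref{eq}, $X_0\in\Omega_\infty$, and $r,s>0$. Suppose that
\[
(U^2)_{Q_R(X_0)}\le s^2,\qquad(F^2)_{Q_R(X_0)}\le\varepsilon^2s^2\qquad\text{for all }R\ge r .
\]
Then $U\le V+W$ for some nonnegative functions $V$ and $W$ with
\[
(V^q)_{Q_r(X_0)}^{1/q}\le Ns,\qquad(W^2)_{Q_r(X_0)}^{1/2}\le N\varepsilon s ,
\]
where $N$ does not depend on $\varepsilon$.
\end{lemma}

\begin{proof}
If $r\ge1/3$, take $V=0$ and $W=U$, and use Lemma \ref{lemlarge}. Let $r<1/3$. We omit the center $X_0$ from the notation and use the coordinates of (H3) at $x_0$. Put $h=r/\lceil\varepsilon^{-2}\rceil$. The $\lceil\varepsilon^{-2}\rceil$ shells $Q_{R+h}\setminus Q_R$, where $R=2r,2r+h,\dots,3r-h$, are disjoint. So for one of these $R$, the cylinders $Q'=Q_R$ and $Q=Q_{R+h}$ satisfy
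\begin{equation}\label{shell}
\int_{Q\setminus Q'}U^2\le\varepsilon^2\int_{Q_{3r}}U^2\le N\varepsilon^2s^2|Q_r| .
\end{equation}

Let the coefficients of $\cL_0$ be the averages of the leading coefficients $A^{\alpha\beta}(t,\cdot)$ over $\Omega\cap B_{3r}(x_0)$. Let $\sA_0(t)$ be the matrix that corresponds to \eqref{simple} with $\lambda=1$. The map $\Phi(t,x)=(t,x',x_d-\gamma(x'))$ flattens the boundary and preserves measure. By the chain rule and (H3),
\[
(J\psi)\circ\Phi=M\,J(\psi\circ\Phi),\qquad|M-\mathrm{Id}|\le N\rho ,
\]
for a matrix $M=M(x')$ independent of $\psi$. Define $\sB=M^{tr}\sA_0M$ in $Q$ and $\sB=\sA$ outside $Q$. Then $\sB$ satisfies \eqref{adm}. By (H1) and (H2),
\begin{equation}\label{close}
\int_{Q\cap\Omega_\infty}|\sB-\sA|\le N\rho|Q_r| .
\end{equation}
Let $v\in\cH_2^m(\Omega_\infty)$ solve $v_t+J^*(\sB Jv)=J^*(f-1_Qf)$, and let $w=u-v$. We take $V=|Jv|$ and $W=|Jw|$, extended by zero.

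\emph{Estimate of $V$.} We have
\begin{equation}\label{eqw}
w_t+J^*(\sB Jw)=J^*\big(1_Qf+(\sB-\sA)Ju\big).
\end{equation}
By Lemma \ref{lemL2}, $\|W\|_{L_2}\le N\|F+U\|_{L_2(Q)}$, and so $(V^2)_Q\le Ns^2$. By the choice of $\sB$, the function $v\circ\Phi^{-1}$ solves \eqref{simple} with $\lambda=1$ in $\Phi(Q)^+$. Suppose that $X\in\Omega_\infty$ and $Q_\sigma(X)\subset Q$. Since $\Phi$ and $\Phi^{-1}$ are $2$-Lipschitz in $x$,
\[
\Phi(Q_{\sigma/8}(X))\subset Q_{\sigma/4}(\Phi(X)),\qquad Q_{\sigma/2}(\Phi(X))\subset\Phi(Q_\sigma(X)).
\]
Hence Proposition \ref{proprh} gives
\[
(V^q)_{Q_{\sigma/8}(X)}^{1/q}\le N(V^2)_{Q_\sigma(X)}^{1/2}.
\]
We cover $Q_r\cap\Omega_\infty$ by at most $N$ such cylinders $Q_{\sigma/8}(X)$ with $\sigma=r$, and $Q'\cap\Omega_\infty$ by at most $N_\varepsilon$ of them with $\sigma=h$. It follows that
\begin{equation}\label{estV}
(V^q)_{Q_r}^{1/q}\le Ns,\qquad(V^q)_{Q'}^{1/q}\le N_\varepsilon s .
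\end{equation}

\emph{Estimate of $W$.} In $Q'$ we substitute $Ju=Jv+Jw$ on the right-hand side of \eqref{eqw} and move the term with $Jw$ to the left. This gives
\[
w_t+J^*(\sC Jw)=J^*\big(1_Qf+(\sB-\sA)(1_{Q\setminus Q'}Ju+1_{Q'}Jv)\big),
\]
where $\sC=\sB$ in $Q\setminus Q'$ and $\sC=\sA$ elsewhere. The condition \eqref{adm} is pointwise, so Lemma \ref{lemL2} applies to $\sC$. Together with H\"older's inequality, it yields
\[
\|W\|_{L_2}\le N\|F\|_{L_2(Q)}+N\|U\|_{L_2(Q\setminus Q')}+N\|\sB-\sA\|_{L_{\frac{2q}{q-2}}(Q'\cap\Omega_\infty)}\|V\|_{L_q(Q')} .
\]
By \eqref{shell}, \eqref{close}, \eqref{estV}, and the boundedness of $\sB-\sA$,
\[
(W^2)_{Q_r}^{1/2}\le N\varepsilon s+N_\varepsilon\rho^{\frac12-\frac1q}s .
\]
It remains to take $\rho$ so small that $N_\varepsilon\rho^{\frac12-\frac1q}\le\varepsilon$.
\end{proof}

\section{Proof of Theorem \ref{thm}}\label{secproof}

\begin{proof}[Proof of Theorem \ref{thm}]
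By Section \ref{secaux}, it suffices to consider \eqref{eq} under (H1)--(H3). We first show that for $f\in L_2\cap L_p(\Omega_\infty)$ the $L_2$ solution satisfies
\begin{equation}\label{goal}
\|Ju\|_{L_p(\Omega_\infty)}\le N\|f\|_{L_p(\Omega_\infty)} .
\end{equation}
For $p=2$ this is Lemma \ref{lemL2}.

\emph{Step 1: $p\in(2,\infty)$.} Let $q=p+1$. Let $\kappa>1$ and $\varepsilon\in(0,1)$ be constants to be chosen, let $\rho$ be as in Lemma \ref{lemcomp}, and put $H=\max\{U,F/\varepsilon\}\in L_2(\bR^{d+1})$.

Fix $s>0$. For a.e. $X\in\{U>s\}$, the average $(H^2)_{Q_r(X)}$ exceeds $s^2$ for small $r$, by the Lebesgue differentiation theorem. It is continuous in $r$ and tends to $0$ as $r\to\infty$, uniformly in $X$. So there is a largest radius at which it equals $s^2$, and these radii are bounded. The Vitali covering lemma gives disjoint cylinders $Q^i=Q_{r_i}(X_i)$, with $X_i\in\Omega_\infty$, such that the $Q_{5r_i}(X_i)$ cover $\{U>s\}$ up to a null set and
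\[
(H^2)_{Q^i}=s^2,\qquad(H^2)_{Q_R(X_i)}\le s^2\quad\text{for }R\ge r_i .
\]
Apply Lemma \ref{lemcomp} in $Q_{5r_i}(X_i)$. At each point $U\le2W$ or $U\le2V$. Hence $U^2\le4W^2+2^q(\kappa s)^{2-q}V^q$ wherever $U>\kappa s$, and
\[
\int_{Q_{5r_i}(X_i)\cap\{U>\kappa s\}}U^2\le N(\varepsilon^2+\kappa^{2-q})\,s^2|Q^i| .
\]
On the other hand,
\[
s^2|Q^i|=\int_{Q^i}H^2\le\int_{Q^i\cap\{H>s/2\}}H^2+\frac14s^2|Q^i| .
\]
Combining the two inequalities and summing over $i$, we obtain
\[
\int_{\{U>\kappa s\}}U^2\le N(\varepsilon^2+\kappa^{2-q})\int_{\{H>s/2\}}H^2 .
\]
Multiply by $(p-2)s^{p-3}$ and integrate over $0<s<L$. By Fubini's theorem,
\[
\int U^2\min\{U/\kappa,L\}^{p-2}\le N(\varepsilon^2+\kappa^{2-q})\int H^2\min\{2H,L\}^{p-2}.
\]
The quantity $S_L=\int U^2\min\{U,L\}^{p-2}$ is finite because $U\in L_2$. Since $q=p+1$, the last inequality implies
\[
S_L\le N(\varepsilon^2\kappa^{p-2}+\kappa^{-1})\Big(S_L+\varepsilon^{-p}\int F^p\Big).
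\]
Choose $\kappa$ large and then $\varepsilon$ small, so that $N(\varepsilon^2\kappa^{p-2}+\kappa^{-1})\le1/2$. This fixes $\rho$ in terms of $d,n,m,\delta,K$, and $p$. Absorbing $S_L$ and letting $L\to\infty$, we get \eqref{goal}.

\emph{Step 2: duality.} Let $p\in(1,\infty)$ and $p'=p/(p-1)$. From now on $\rho$ is the constant obtained above for the exponent $\max\{p,p'\}$. After the change $t\to-t$, the adjoint problem
\begin{equation}\label{adj}
-z_t+J^*(\sA^{tr}Jz)=J^*g\quad\text{in}\quad\Omega_\infty
\end{equation}
has the form \eqref{eq} and satisfies the same hypotheses. Let $g\in C_0^\infty(\Omega_T)$, and let $z$ be the $L_2$ solution of \eqref{adj}. By Lemma \ref{lemL2}, there is $T'<T$ such that $g$ and $z$ vanish for $t>T'$.

We claim that if $Jz\in L_{p'}$ and $u\in\cH_p^m(\Omega_T)$ solves \eqref{eq} with $f\in L_p(\Omega_T)$, then
\begin{equation}\label{dual}
\int_{\Omega_T}g\cdot Ju=\int_{\Omega_T}f\cdot Jz .
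\end{equation}
Let $u^\sigma$ and $z^\sigma$ be the mollifications in $t$ with an even kernel of small width $\sigma$. By (H3), restrictions of functions in $C_0^\infty(\bR^d)$ are dense in $W_p^m(\Omega)$ and in $W_{p'}^m(\Omega)$; see \cite[Theorem 3.22]{AF}. So we may test \eqref{eq} with $z^\sigma$, and \eqref{adj} with $u^\sigma$ cut off in $t$ between $T'$ and $T$. The terms $-\int u\cdot z_t^\sigma$ and $\int z\cdot u_t^\sigma$ are equal. Subtracting the two identities and letting $\sigma\to0$ proves \eqref{dual}.

Now let $p<2$, $T=\infty$, and $f\in L_2\cap L_p$, and let $u$ be the $L_2$ solution. We use \eqref{dual} with the exponent $2$, and Step 1 for \eqref{adj} with the exponent $p'$. This gives
\[
\Big|\int_{\Omega_\infty}g\cdot Ju\Big|\le\|f\|_{L_p}\|Jz\|_{L_{p'}}\le N\|f\|_{L_p}\|g\|_{L_{p'}} ,
\]
which is \eqref{goal}. By symmetry, \eqref{goal} now holds for both problems \eqref{eq} and \eqref{adj}, and for both exponents $p$ and $p'$.

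\emph{Step 3: conclusion.} Let $p\in(1,\infty)$ and $f\in L_p(\Omega_T)$. Extend $f$ by zero to $\Omega_\infty$, and approximate it in $L_p$ by functions in $L_2\cap L_p$. By \eqref{goal}, the corresponding $L_2$ solutions converge in $L_p(\bR;W_p^m(\Omega))$. The limit is a solution in $\cH_p^m(\Omega_T)$.

Finally, let $u\in\cH_p^m(\Omega_T)$ be any solution. For $g\in C_0^\infty(\Omega_T)$ we know that $\|Jz\|_{L_{p'}}\le N\|g\|_{L_{p'}}$. Hence \eqref{dual} applies and gives
\[
\|Ju\|_{L_p(\Omega_T)}\le N\|f\|_{L_p(\Omega_T)} .
\]
This is \eqref{est}, and uniqueness follows by taking $f=0$.
\end{proof}

\end{document}
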